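\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Len}{\mathcal L}
\newcommand{\Roots}{\mathfrak R}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\un}{\underline}

\begin{document}

\title[Generalized Vorob'ev-Yablonski Polynomials]{An Elementary Approach to the Hankel Determinant Identity for Generalized Vorob'ev-Yablonski Polynomials and to their Roots}
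\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Bertola and Bothner showed that the square of a generalized Vorob'ev-Yablonski polynomial is a Hankel determinant. We give a short proof which starts from the defining recursion and uses only linear algebra and comparison of coefficients. We also reprove their localization of the roots, replacing the nonlinear steepest descent analysis by a comparison with one Bessel function.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
The second Painlev\'e equation
\begin{equation*}
u_{xx}=xu+2u^3+\alpha
\end{equation*}
has a rational solution for each $\alpha\in\Z$, and these solutions are built from the polynomials of Vorob'ev and Yablonski \cite{V,Ya}. Analogous polynomials for the Painlev\'e II hierarchy were found by Clarkson and Mansfield \cite{CM} and by Demina and Kudryashov \cite{DK,KD}. Their definition involves the Lenard differential polynomials,
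\begin{equation}\label{lenard}
\frac{\dd}{\dd x}\Len_{k+1}[u]=\left(\frac{\dd^3}{\dd x^3}+4u\frac{\dd}{\dd x}+2u_x\right)\Len_k[u],\qquad \Len_0[u]=\frac12,\qquad \Len_k[0]=0,\ \ k\geq1.
\end{equation}
Fix $N\in\Z_{\geq1}$ and $\un t=(t_3,\ldots,t_{2N-1})\in\C^{N-1}$, and put
\begin{equation*}
t_1=x,\qquad t_{2N+1}=-\frac1{2N+1}.
\end{equation*}
The \emph{generalized Vorob'ev-Yablonski polynomials} $\Q_n=\Q_n^{[N]}(x;\un t)$ are given by $\Q_0=1$, $\Q_1=x$ and
\begin{equation}\label{rec}
\Q_{n+1}\Q_{n-1}=2\Q_n^2\sum_{k=0}^N(2k+1)t_{2k+1}\,\Len_k\left[2\frac{\dd^2}{\dd x^2}\ln\Q_n\right],\qquad n\in\Z_{\geq1}.
\end{equation}
We assume nothing else about $\Q_n$, not even that it is a polynomial.

\subsection{Determinantal identities}
For a partition $\lambda$ with $\ell$ parts, the Schur polynomial is $s_\lambda(y_1,y_2,\ldots)=\det[h_{\lambda_i-i+j}]_{i,j=1}^{\ell}$, where $\sum_kh_kw^k=\exp(\sum_jy_jw^j)$ and $h_k=0$ for $k<0$. Let $\delta_n=(n,n-1,\ldots,1)$. The following two statements are due to Balogh, Bertola and Bothner \cite[Theorems 1.2 and 1.3]{BBB}. The second is the main theorem of that paper.

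\begin{theo}\label{schur}
For $n\in\Z_{\geq1}$, $x\in\C$ and $\un t\in\C^{N-1}$,
\begin{equation*}
\Q_n^{[N]}(x;\un t)=d_n\,s_{\delta_n}\big(x,0,2^2t_3,0,\ldots,2^{2N}t_{2N+1},0,0,\ldots\big),\qquad d_n=\prod_{k=1}^n\frac{(2k)!}{2^kk!}.
\end{equation*}
\end{theo}

\begin{theo}\label{hankel}
Define $\mu_k$ by $\sum_{k\geq0}\mu_kw^k=\exp\big(\sum_{k=0}^Nt_{2k+1}w^{2k+1}\big)$. For $n\in\Z_{\geq1}$, $x\in\C$ and $\un t\in\C^{N-1}$,
\begin{equation}\label{hankelid}
\Big(\Q_n^{[N]}(x;\un t)\Big)^2=(-1)^{\binom{n+1}2}\frac1{2^n}\prod_{k=1}^n\left[\frac{(2k)!}{k!}\right]^2\det\big[\mu_{i+j}\big]_{i,j=0}^n.
\end{equation}
\end{theo}

For $N=1$ these results go back to Kajiwara and Ohta \cite{KO} and to Bertola and Bothner \cite{BB}, respectively. The proof of Theorem \ref{schur} in \cite{BBB} has four ingredients: the fact that $s_{\delta_n}$ is a tau function of the KdV hierarchy \cite{AM}, a Miura relation obtained from a Riemann-Hilbert problem and a bilinear identity, a scaling reduction of the mKdV hierarchy, and the uniqueness of rational solutions of the Painlev\'e II hierarchy. A later treatment by Bobrova \cite{Bo} is based on B\"acklund transformations and polynomial tau functions. Theorem \ref{hankel} is deduced in \cite{BBB} by quoting two theorems on projective Schur functions.

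We use none of these results. We obtain \eqref{rec} for the Schur polynomials by computing one Taylor coefficient in two ways, and we obtain \eqref{hankelid} by splitting a convolution into its even and odd terms.

\subsection{Roots of higher Vorob'ev-Yablonski polynomials}
The identity \eqref{hankelid} is applied in \cite{BBB} to the sets
\begin{equation*}
\Roots_n^{[N]}=\Big\{x\in\C:\ \Q_n^{[N]}\big(n^{\frac{2N}{2N+1}}x;\un 0\big)=0\Big\}.
\end{equation*}
Our method gives this application as well. Let $T_{m,\alpha}(\zeta)=\sum_{k=0}^m\binom\alpha k\zeta^k$ and $c=\binom{-1/2}N=(-4)^{-N}\binom{2N}N$.

\begin{definition}
Let $\Sigma$ be the union of the segments $[0,x_k]$, where $x_0,\ldots,x_{2N}$ solve
\begin{equation*}
x^{2N+1}=(-1)^N(2N+1)\left(\frac{2N+1}{2N}\right)^{2N}\binom{2N}N.
\end{equation*}
The points $x_k$ are the critical values of $X(a)=2a+ca^{-2N}$. We write $a=a(x)$ for the solution of $X(a)=x$ which is analytic in $\C\setminus\Sigma$ and satisfies $a\sim x/2$ at infinity. Put
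\begin{equation*}
\varphi(z;a)=-2\ln\left(\frac{z+(z^2+a^2)^{\frac12}}{\im a}\right)+\frac2z(z^2+a^2)^{\frac12}-\frac{(z^2+a^2)^{\frac32}}{(2N+1)a^3z^{2N+1}}\,T_{N-1,-\frac32}\left(\frac{z^2}{a^2}\right)
\end{equation*}
and
\begin{equation*}
\mathfrak Z_N=\left\{x\in\C:\ \Re\,\varphi(z;a)=0\ \text{ for some root $z$ of }\ z^{2N}-\frac1{2a}T_{N-1,-\frac12}\left(\frac{z^2}{a^2}\right)\right\},
\end{equation*}
where for $x\in\Sigma$ any limiting value of $a(x)$ is allowed.
\end{definition}

\begin{theo}[{\cite[Theorems 1.5 and 1.7]{BBB}}]\label{roots}
There is a compact set $P_N\subset\C$ such that, for each $\delta>0$ and all sufficiently large $n$, the set $\Roots_n^{[N]}$ lies in the $\delta$-neighborhood of $P_N$. The set $P_N$ is invariant under rotation by $\frac{2\pi}{2N+1}$, it contains $\Sigma$ and hence the origin, and its boundary runs along the branches of $\mathfrak Z_N$, that is, $\partial P_N\subset\mathfrak Z_N$.
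\end{theo}

The case $N=1$ was treated by Buckingham and Miller \cite{BuM} and in \cite{BB}. Those papers and \cite{BBB} rely on the nonlinear steepest descent method, and \cite{BBB} verifies the required inequalities with the theory of trajectories of quadratic differentials. We keep the function $\varphi$ found in \cite{BBB} and need neither tool. Like \cite{BBB}, we do not decide for general $N$ which branches of $\mathfrak Z_N$ occur in $\partial P_N$.

\subsection{Outline of paper}
Theorem \ref{schur} is proved in Section \ref{sec:schur} and Theorem \ref{hankel} in Section \ref{sec:hankel}. These two sections are the entire proof of the main theorem. Section \ref{sec:roots} and Appendix \ref{app} are needed only for Theorem \ref{roots}. Ideas taken from earlier work are identified in the sections where they are used.

\section{Proof of Theorem \ref{schur}}\label{sec:schur}
In this section a prime denotes $\partial_x$. Put
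\begin{equation*}
\xi(w)=\sum_{k=0}^N4^kt_{2k+1}w^{2k+1},\qquad \e^{\xi(w)}=\sum_{k\geq0}q_kw^k,\qquad q_k=0,\ \ k<0.
\end{equation*}
Then $q_k'=q_{k-1}$ and $\deg_xq_k\leq k$. Reversing rows and columns, we write the Schur polynomial of Theorem \ref{schur} as
\begin{equation}\label{tau}
\tau_n=\det\big[q_{2i+1-j}\big]_{i,j=0}^{n-1}=\det\big[q_{2i-j}\big]_{i,j=0}^n;\qquad \tau_0=1,\quad \tau_1=x.
\end{equation}
The two determinants agree because the second has top row $(1,0,\ldots,0)$.

For a polynomial $p(w)$, consider the following conditions on $f=p\,\e^{\xi}=\sum_kf_kw^k$:
\begin{equation}\label{odd}
f_1=f_3=\cdots=f_{2n-1}=0.
\end{equation}
On polynomials of degree less than $n$ they form a square linear system with determinant $\tau_n$.

\begin{proposition}\label{prop:rec}
For arbitrary constants $t_3,\ldots,t_{2N+1}$ and $n\in\Z_{\geq1}$ we have $\deg_x\tau_n=\binom{n+1}2$ and
\begin{equation}\label{taurec}
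(2n+1)\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=2\sum_{k=0}^N(2k+1)t_{2k+1}\Len_k[u],\qquad u=2(\ln\tau_n)''.
\end{equation}
\end{proposition}

\begin{proof}
If $\tau_n\not\equiv0$, then $\Len_k[u]\to0$ as $x\to\infty$ for $k\geq1$, so the right hand side of \eqref{taurec} is $x+o(1)$. Hence \eqref{taurec} carries the degree formula from $n-1$ and $n$ to $n+1$. By induction it suffices to prove \eqref{taurec} assuming $\deg_x\tau_n=\binom{n+1}2$.

\smallskip
\noindent\textbf{Solving the conditions.} Let
\begin{equation}\label{p}
p(w)=\frac1{\tau_n}\det\begin{bmatrix}\big[q_{2i+1-j}\big]_{0\leq i<n,\ 0\leq j\leq n}\\[3pt] 1\quad w\quad\cdots\quad w^n\end{bmatrix}=w^n+p_1w^{n-1}+\cdots+p_n,\qquad f=p\,\e^\xi.
\end{equation}
The coefficient $f_k$ is obtained by replacing the last row with $(q_k,q_{k-1},\ldots,q_{k-n})$. So \eqref{odd} holds, and \eqref{tau} gives
\begin{equation}\label{ends}
f_0=(-1)^n\frac{\tau_{n-1}}{\tau_n},\qquad f_{2n+1}=\frac{\tau_{n+1}}{\tau_n}.
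\end{equation}
In the upper block of \eqref{p} the derivative of each column is the next column, whence $p_1=-\tau_n'/\tau_n$ and $u=-2p_1'$. The cofactor of $w^{n-k}$ has degree at most $\binom{n+1}2-k$ in $x$, whence $p_k\to0$ as $x\to\infty$ for $k\geq1$.

\smallskip
\noindent\textbf{The Lenard polynomials.} The left hand side of
\begin{equation*}
f''+(u-w^2)f=(p''+2wp'+up)\,\e^\xi
\end{equation*}
inherits the property \eqref{odd} from $f$. The polynomial on the right has degree less than $n$ in $w$, since $2p_1'+u=0$. As $\tau_n\not\equiv0$, it vanishes:
\begin{equation}\label{schr}
f''=(w^2-u)f.
\end{equation}
Because $\xi$ is odd, we may write
\begin{equation*}
R=f(w)f(-w)=p(w)p(-w)=(-1)^n\sum_{k\geq0}r_kw^{2n-2k};\qquad r_0=1,\quad r_k=0,\ \ k>n.
\end{equation*}
Being a product of two solutions of \eqref{schr}, $R$ satisfies $4w^2R'=R'''+4uR'+2u'R$. Thus $4r_{k+1}'=r_k'''+4ur_k'+2u'r_k$ for all $k\geq0$. For $k\geq1$ both $r_k$ and $\Len_k[u]$ vanish at $x=\infty$, so \eqref{lenard} and induction on $k$ give
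\begin{equation}\label{rk}
4^kr_k=2\Len_k[u],\qquad k\geq0.
\end{equation}

\smallskip
\noindent\textbf{One coefficient.} Compare the coefficients of $w^{2n}$ in
\begin{equation*}
f(-w)\,\partial_wf(w)=R\,\partial_w\xi(w)+p(-w)\,\partial_wp(w).
\end{equation*}
On the left we find $\sum_{i+j=2n+1}(-1)^j\,i\,f_if_j$. In each term one index is odd, so by \eqref{odd} the sum is $(2n+1)f_{2n+1}f_0$. On the right the last product has degree $2n-1$ and does not contribute. Therefore
\begin{equation*}
(2n+1)f_{2n+1}f_0=(-1)^n\sum_{k=0}^N(2k+1)t_{2k+1}4^kr_k,
\end{equation*}
which is \eqref{taurec} by \eqref{ends} and \eqref{rk}.
\end{proof}

Since $d_0=d_1=1$ and $d_{n+1}d_{n-1}=(2n+1)d_n^2$, the nonzero polynomials $d_n\tau_n$ satisfy \eqref{rec} with the correct initial values. Hence $\Q_n=d_n\tau_n$, and Theorem \ref{schur} is proved.

\begin{remark}
The function $w^{-n}f$ is the Baker-Akhiezer function of a rational KdV potential \cite{AM,SW}. The derivation of \eqref{schr} is Krichever's uniqueness argument \cite{Kr}, and the generation of the $\Len_k$ by a product of solutions is classical \cite{GD}. For $N=1$, Flaschka and Newell \cite{FN} computed the rational solutions from a similar linear system; see also \cite{MS}. What we add is the last step, which yields \eqref{rec} without the higher flows or the Painlev\'e equations.
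\end{remark}

\section{Proof of Theorem \ref{hankel}}\label{sec:hankel}
We have $\e^{2\xi(w)}=\sum_k2^k\mu_kw^k$, and so
\begin{equation*}
2^{i+j}\mu_{i+j}=\sum_{m=0}^{2n}q_{n+i-m}\,q_{m+j-n},\qquad 0\leq i,j\leq n.
\end{equation*}
Let $A_{ij}$ collect the terms with even $m$ and $B_{ij}$ those with odd $m$. The $(n+1)\times(n+1)$ matrices $A$ and $B$ have three properties.
\begin{enumerate}
\item[(i)] $\det A=(-1)^{\binom{n+1}2}\tau_n^2$. Indeed $A=[q_{n+i-2k}]_{i,k=0}^n\,[q_{2k+j-n}]_{k,j=0}^n$. We recover the second determinant in \eqref{tau} from the first factor by reversing rows and columns and transposing, and from the second factor by reversing columns.
\item[(ii)] $\det B=0$. There are only $n$ odd values of $m$, so $B$ has rank at most $n$.
\item[(iii)] $A_{ij}=B_{ij}$ unless $i=j=0$. Up to sign, $A_{ij}-B_{ij}$ is the coefficient of $w^{i+j}$ in $\e^{\xi(w)}\e^{\xi(-w)}=1$.
\end{enumerate}
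A determinant is an affine function of any one entry, so (iii) gives $\det\frac{A+B}2=\frac12(\det A+\det B)$. Consequently
\begin{equation*}
2^{n(n+1)}\det\big[\mu_{i+j}\big]_{i,j=0}^n=\det(A+B)=2^n(-1)^{\binom{n+1}2}\tau_n^2.
\end{equation*}
Inserting $\Q_n=d_n\tau_n$ and $d_n^2=2^{-n(n+1)}\prod_{k=1}^n[(2k)!/k!]^2$, we obtain \eqref{hankelid}.\qed

\begin{remark}
For $N=1$ the product $A$ appears in \cite[Section 2]{BB}. Its corner entry is handled there by an $n$-step elimination based on the recurrence for the $\mu_k$. The singular matrix $B$ replaces that elimination, for all $N$.
\end{remark}

\section{Localization of the set $\Roots_n^{[N]}$}\label{sec:roots}
From now on $\un t=\un0$, $\nu=\sqrt{n(n+1)}$, and a prime denotes the derivative of a function with respect to its argument. Let $\M_n$ be the space of meromorphic germs $\psi$ at the origin with
\begin{equation*}
\psi(w)=\mathcal O(w^{-n}),\qquad \psi(w)-(-1)^n\psi(-w)=\mathcal O(w^{n+1}).
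\end{equation*}
Equivalently, $w^n\psi$ is analytic and satisfies \eqref{odd}. The space $\M_n$ is preserved by $w\partial_w$ and by odd conformal changes of variable, and
\begin{equation}\label{pair}
\psi(w)\chi(-w)-\psi(-w)\chi(w)=\mathcal O(w),\qquad \psi,\chi\in\M_n.
\end{equation}
For $a\neq0$ we put
\begin{equation}\label{eps}
x=X(a),\qquad \epsilon=\epsilon(a)=\frac1{2a^{2N+1}},\qquad \xi_\epsilon(w)=(1+c\epsilon)w-\frac{\epsilon\,w^{2N+1}}{2N+1}.
\end{equation}
Take $t_1=\nu^{\frac{2N}{2N+1}}x$ in Section \ref{sec:schur}. The substitution $w\mapsto\nu^{\frac1{2N+1}}w/(2a)$ turns $\xi$ into $\nu\xi_\epsilon$. Hence Theorem \ref{schur} and the observation after \eqref{odd} give
\begin{equation}\label{crit}
\Q_n\big(\nu^{\frac{2N}{2N+1}}x\big)=0\quad\Longleftrightarrow\quad w^{-n}p(w)\e^{\nu\xi_\epsilon(w)}\in\M_n\ \text{ for some polynomial } p\not\equiv0,\ \deg p<n.
\end{equation}
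We shall compare the problem on the right with the case $\epsilon=0$ through a change of variable. This follows the idea of comparison equations \cite{O2} and of local parametrices \cite{DKMVZ}, with one chart covering the origin and both turning points. The chart is constructed by Moser's deformation argument \cite{Mo}.

\subsection{The effective potential}
For $w\notin[-\im,\im]$ define, with principal branches, $\rho(w)=(1+w^{-2})^{\frac14}$, $r=w\rho^2$ and
\begin{equation*}
\eta(w)=r+\ln\frac w{1+r},\qquad V(w)=\frac{w^{2N-2}}{2N+1}T_{N-1,-\frac32}(w^{-2}),\qquad G_\epsilon=\eta-\epsilon\,r^3V.
\end{equation*}
The functions $\eta$ and $G_\epsilon$ are odd, $\eta'=\rho^2$, and $V$ is an even polynomial. At infinity $\eta=w+\mathcal O(w^{-1})$. Since $\binom{-3/2}N=(2N+1)c$, we also have $r^3V=\frac{w^{2N+1}}{2N+1}-cw+\mathcal O(w^{-1})$ there. The quotient $(r^3V)'/\eta'=3w^2V+w(1+w^2)V'$ is a polynomial which vanishes at $0$ and equals $w^{2N}\rho^{-2}+\mathcal O(1)$ at infinity. These facts show that
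\begin{equation}\label{G}
G_\epsilon=\xi_\epsilon+\mathcal O(w^{-1}),\ \ w\to\infty;\qquad G_\epsilon'=\eta'S_\epsilon,\quad S_\epsilon(w)=1-\epsilon\,w^{2N}T_{N-1,-\frac12}(w^{-2}).
\end{equation}
Replacing $r$ by $-r$ only changes the sign of $\Re\,G_\epsilon$. Thus $\Phi_\epsilon=|\Re\,G_\epsilon|$ is the same for all analytic continuations of $G_\epsilon$. It is continuous in $(\epsilon,w)$ for $w\neq0$ and tends to $+\infty$ as $w\to0$. Substituting $z=a/w$ we find $|\Re\,\varphi(z;a)|=2\Phi_\epsilon(w)$, so that
\begin{equation}\label{Z}
x\in\mathfrak Z_N\quad\Longleftrightarrow\quad S_\epsilon\text{ and }\Phi_\epsilon\text{ have a common zero for }\epsilon=\epsilon(a(x)).
\end{equation}

The case $\epsilon=0$ is described by the classical asymptotics of a Bessel function outside the eye-shaped domain of \cite{O1}. Appendix \ref{app} contains a proof.

\begin{lemma}\label{bessel}
There is a closed Jordan domain $\E\supset[-\im,\im]$, symmetric in both axes, whose boundary meets each ray from the origin exactly once and satisfies $\Re\,\eta|_{\partial\E}=0$. There are functions $\chi_n\in\M_n$, analytic in $\C\setminus\{0\}$, such that
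\begin{equation*}
\chi_n\e^{-\nu\eta}\to\rho^{-1},\qquad \nu^{-1}\chi_n'\e^{-\nu\eta}\to\rho
\end{equation*}
locally uniformly in $\C\setminus\E$ as $n\to\infty$.
\end{lemma}

\subsection{The change of variable}
By \eqref{G}, the value $G_\epsilon(w)$ is conserved by the differential equation
\begin{equation}\label{flow}
\frac{\dd w}{\dd\epsilon}=\frac{r^3V}{G_\epsilon'}=\frac{w(1+w^2)V(w)}{S_\epsilon(w)},
\end{equation}
which we consider on the set $S_\epsilon(w)\neq0$.

\begin{definition}
A number $\epsilon\in\C$ is \emph{admissible} if there is a polygonal path from $0$ to $\epsilon$ along which the solution of \eqref{flow} with initial value $s$ exists for every $s\in\E$. We denote its final value by $F(s)$.
\end{definition}

By the standard theorems on differential equations, $F$ is then defined, analytic and injective on $U=\lambda\operatorname{int}\E$ for some $\lambda>1$. After decreasing $\lambda$, this remains true when the path is prolonged by any sufficiently short segment, and $F$ depends continuously on the new endpoint. So the admissible numbers form an open set, which contains $0$ and is invariant under conjugation.

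The right hand side of \eqref{flow} is odd and vanishes at $0,\pm\im$, so $F$ is odd and fixes these three points. The complement of $F(\E)$ in the Riemann sphere is therefore a simply connected domain which omits $0,\pm\im$. On it, $G_\epsilon$ will denote the single-valued odd continuation from infinity. This branch varies continuously along the path, since a curve to infinity which avoids $F(\E)$ still does so at nearby times. Hence
\begin{equation}\label{conj}
G_\epsilon(F(s))=\eta(s),\qquad s\in U\setminus\E.
\end{equation}
In particular $\Phi_\epsilon=0$ on $F(\partial\E)$.

\begin{lemma}\label{stop}
If $\epsilon_*$ is a limit of admissible numbers and is not admissible, then $S_{\epsilon_*}$ and $\Phi_{\epsilon_*}$ have a common zero.
\end{lemma}

\begin{proof}
Suppose they have none. As $\epsilon_*\neq0$, the same holds for all $\epsilon$ in a closed disk $D\not\ni0$ centered at $\epsilon_*$. Take an admissible point of $D$ and prolong its path by the segment to $\epsilon_*$. For $\epsilon\in D$ the right hand side of \eqref{flow} is uniformly $\mathcal O(w)$ at infinity. So, for as long as all solutions starting in $\E$ exist, they stay in a fixed disk $|w|\leq L$.

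On the compact set $\{\epsilon\in D,\ |w|\leq L,\ \Phi_\epsilon(w)=0\}$ we have $|S_\epsilon(w)|\geq m>0$. Thus, along the segment, $|S_\epsilon\circ F|\geq m$ on $\partial\E$. By the minimum principle for the zero-free function $S_\epsilon\circ F$, this bound holds on all of $\E$. The solutions remain in a compact subset of the domain of \eqref{flow}, so they continue up to $\epsilon_*$. This is a contradiction.
\end{proof}

\subsection{Absence of roots}
\begin{proposition}\label{compare}
Let $\epsilon_n\to\epsilon$ with $\epsilon$ admissible, where $n\to\infty$ along any sequence. Suppose that $\psi_n=w^{-n}p^{(n)}(w)\e^{\nu\xi_{\epsilon_n}(w)}\in\M_n$, with $p^{(n)}\not\equiv0$ a polynomial of degree at most $n$. Then $\deg p^{(n)}=n$ for large $n$, and $\psi_n'/(\nu\psi_n)\to G_\epsilon'$ for large $|w|$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which both claims hold. Let $F$ belong to $\epsilon$, and obtain $F_n$ by prolonging its path to $\epsilon_n$, so that $F_n\to F$ locally uniformly in $U$. By \eqref{G},
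\begin{equation*}
H_n=\psi_n\e^{-\nu G_{\epsilon_n}}
\end{equation*}
is analytic outside $F_n(\E)$, including infinity, and $H_n(\infty)$ is the coefficient of $w^n$ in $p^{(n)}$.

Put $\phi_n=\psi_n\circ F_n\in\M_n$. Applying \eqref{pair} to the pairs $(\phi_n,\chi_n)$ and $(\phi_n,s\chi_n')$, we see that
\begin{equation*}
Y_n(s)=\begin{bmatrix}\chi_n(-s)&-\chi_n(s)\\ \nu^{-1}\chi_n'(-s)&\nu^{-1}\chi_n'(s)\end{bmatrix}\begin{bmatrix}\phi_n(s)\\ \phi_n(-s)\end{bmatrix}
\end{equation*}
is analytic in all of $U$. In $U\setminus\E$ the exponentials cancel by \eqref{conj}, and Lemma \ref{bessel} gives, locally uniformly,
\begin{equation}\label{match}
Y_n(s)=\left(\begin{bmatrix}\rho(s)^{-1}&-\rho(s)^{-1}\\ \rho(s)&\rho(s)\end{bmatrix}+o(1)\right)\begin{bmatrix}H_n(F_n(s))\\ H_n(-F_n(s))\end{bmatrix}.
\end{equation}
The limiting matrix has determinant $2$.

Choose $1<\lambda_1<\lambda_2<\lambda$, put $\gamma_j=\lambda_j\partial\E$, and scale $\psi_n$ so that $\max_{\gamma_2}|H_n\circ F_n|=1$. By \eqref{match} the $Y_n$ are uniformly bounded on $\gamma_2$, hence inside $\gamma_2$. By \eqref{match} again, the $H_n$ are uniformly bounded on $F_n(\gamma_1)$, hence outside $F_n(\gamma_1)$. Montel's theorem gives a subsequence along which $Y_n$ converges inside $\gamma_2$ and $H_n\to H$ outside $F(\gamma_1)$, including infinity. Our scaling ensures $H\not\equiv0$.

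The quotient $(1+F(s)^{-2})/(1+s^{-2})$ is analytic and zero-free in $U$, because $F$ is injective and fixes $0,\pm\im$. Passing to the limit in \eqref{match} and taking fourth powers, we conclude that
\begin{equation*}
\frac{\big(H(w)-H(-w)\big)^4}{1+w^{-2}}\qquad\text{and}\qquad(1+w^{-2})\big(H(w)+H(-w)\big)^4
\end{equation*}
extend analytically to the inside of $F(\gamma_2)$. By Liouville's theorem both are constant. The first vanishes at infinity, so $H$ is even, and the second gives $(1+w^{-2})H^4=H(\infty)^4$. Thus $H(\infty)\neq0$, which proves the first claim. The second follows from $\psi_n'/(\nu\psi_n)=G_{\epsilon_n}'+H_n'/(\nu H_n)$.
\end{proof}

\subsection{The region $P_N$}
We define
\begin{equation*}
\Omega=\big\{x\in\C\setminus\Sigma:\ \epsilon(a(x))\text{ is admissible}\big\},\qquad P_N=\C\setminus\Omega,\qquad \omega=\e^{\frac{2\pi\im}{2N+1}}.
\end{equation*}
The next lemma shows that the cuts $\Sigma$ create no artificial boundary.

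\begin{lemma}\label{cut}
If $a_*$ is a limiting value of $a(\cdot)$ at a point $x\in\Sigma$, then $\epsilon(a_*)$ is not admissible.
\end{lemma}

\begin{proof}
We first show that $X$ is injective on the open set $\{a\neq0:\epsilon(a)\text{ admissible}\}$. By \eqref{eps}, $\xi_\epsilon(av)=\frac12\big(X(a)v-\frac{v^{2N+1}}{2N+1}\big)$ depends on $a$ only through $X(a)$. As \eqref{odd} consists of $n$ conditions, we can choose nonzero $\psi_n=v^{-n}p^{(n)}(v)\e^{\nu\xi_\epsilon(av)}\in\M_n$ with $\deg p^{(n)}\leq n$, again depending only on $X(a)$. Proposition \ref{compare}, applied to $\psi_n(w/a)$, gives
\begin{equation*}
\left(\frac{\psi_n'(v)}{\nu\psi_n(v)}\right)^2\to\frac{1+a^2v^2}{v^2}\,S_\epsilon(av)^2
\end{equation*}
for large $|v|$. The zeros of odd order of the limit are $\pm\im/a$. So $X(a)$ determines $a^2$, and then also $2a=X(a)-ca^{-2N}$.

Next, $X$ maps each line $\R\,\e^{\frac{\im\pi j}{2N+1}}$, punctured at $0$, into the same line, and $\Sigma$ lies on these lines. Since $a(x)\sim x/2$, the function $a(\cdot)$ maps each open sector between consecutive lines into itself. Hence $\Re\,(a(x)/x)\geq0$ off $\Sigma$.

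Now suppose that $\epsilon(a_*)$ is admissible. If $x=0$, then $X(\omega a_*)=X(a_*)$, contrary to injectivity. Otherwise, using $a(\omega x)=\omega a(x)$, we may assume $x\in(0,x_k]$ with $x_k$ real, so that $x$ has the sign of $c$. Then $X(\overline{a_*})=X(a_*)$, so $a_*$ is real. By the previous paragraph it has the sign of $x$. Therefore
\begin{equation*}
|x_k|\geq|x|=2|a_*|+|c|\,|a_*|^{-2N}\geq\min_{y>0}\big(2y+|c|y^{-2N}\big)=|x_k|.
\end{equation*}
This forces $X'(a_*)=0$, again contrary to injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
The set $\Omega$ is open and invariant under multiplication by $\omega$. It contains all large $x$, since $\epsilon(a(x))\to0$ as $x\to\infty$. So $P_N$ is compact, rotation invariant and contains $\Sigma$.

Let $x\in\partial P_N$, and let $a_*$ be a limit of values of $a(\cdot)$ at points of $\Omega$ tending to $x$. Then $\epsilon(a_*)$ is a limit of admissible numbers. It is not admissible, by the definition of $\Omega$ if $x\notin\Sigma$ and by Lemma \ref{cut} if $x\in\Sigma$. Lemma \ref{stop} and \eqref{Z} give $x\in\mathfrak Z_N$.

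Finally, suppose that for infinitely many $n$ there is $y_n\in\Roots_n^{[N]}$ with $\operatorname{dist}(y_n,P_N)\geq\delta$. Along a subsequence $y_n$ converges to a point of $\Omega\cup\{\infty\}$, and $\tilde y_n=(n/\nu)^{\frac{2N}{2N+1}}y_n$ has the same limit. Hence $\epsilon_n=\epsilon(a(\tilde y_n))$ has an admissible limit. Since $\Q_n(\nu^{\frac{2N}{2N+1}}\tilde y_n)=0$, the criterion \eqref{crit} contradicts Proposition \ref{compare}.
\end{proof}

\begin{remark}
The proof of Lemma \ref{stop} shows that the deformation can end only when a zero of $S_\epsilon$ reaches the level curve $F(\partial\E)$ through $\pm\im$. In the variable $z=a/w$ this is the collision of a saddle point with the arcs joining $\pm\im a$, by which $\partial P_N$ is described in \cite[Section 4.3]{BBB}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{bessel}}\label{app}
The argument is the usual Liouville-Green estimate \cite[Chapters 6 and 10]{O2}. No analysis at the turning points is needed.

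\smallskip
\noindent\textbf{The domain.} For $\Re\,s>0$ we have $\Re\,(s\eta')=\Re\,r>0$. So on each ray in this half-plane $\Re\,\eta$ increases from $-\infty$ to $+\infty$, and its zeros form an arc meeting each ray once. The boundary values of $\Re\,\eta$ on the imaginary axis are negative for $0<|s|<1$ and zero for $|s|\geq1$. Since $\Re\,\eta'>0$, the arc lies in the strip $|\Im\,s|<1$, and therefore it ends at $\pm\im$. Together with its mirror image it bounds $\E$.

As $\eta'\neq0$, the function $\eta$ maps each of the two arcs monotonically onto $I=[-\frac{\im\pi}2,\frac{\im\pi}2]$. Outside $\E$ it omits $I$: we have $\Re\,\eta\neq0$ off the imaginary axis and $|\eta|>\frac\pi2$ on it. Thus $\eta$ is a proper map between the complements of $\E$ and $I$ in the sphere. It has a single simple pole, so it is a conformal bijection.

\smallskip
\noindent\textbf{The functions.} Take $\xi=xw$ in Proposition \ref{prop:rec}. Then $q_k=x^k/k!$, so $p_k$ is a constant multiple of $x^{-k}$ and $u=-\nu^2/x^2$. Hence $w^{-n}f$ depends only on $xw$. Let $\chi_n(w)$ be this function at $x=\nu$. Then $\chi_n\in\M_n$, and \eqref{schr} becomes $\chi_n''=\nu^2(\eta')^2\chi_n$.

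Regard $b=\rho\,\chi_n\e^{-\nu\eta}$ as a function of $\eta\in\C\setminus I$. It is analytic at infinity with value $1$, and
\begin{equation*}
b_{\eta\eta}+2\nu b_\eta=\kappa b,\qquad \kappa=\rho_{\eta\eta}/\rho=\mathcal O(\eta^{-4}),\ \ \eta\to\infty,
\end{equation*}
where $\kappa$ does not depend on $n$. Integrate along the vertical half-line from $\eta$ which leads away from the real axis, once directly and once with the factor $\e^{2\nu\eta}$. Subtracting the results gives
\begin{equation*}
b(\eta)-1=\frac1{2\nu}\int_\infty^\eta\big(1-\e^{2\nu(\zeta-\eta)}\big)\kappa(\zeta)b(\zeta)\,\dd\zeta.
\end{equation*}
The exponential has modulus one. So the supremum $m<\infty$ of $|b-1|$ on the half-line satisfies $m\leq C(1+m)/\nu$, with $C=\int|\kappa|\,|\dd\zeta|$ locally bounded in $\eta$. Hence $b\to1$ locally uniformly. This is the first limit in Lemma \ref{bessel}, and the second follows by differentiating it.\qed

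\end{document}
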